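\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Dispersive Estimate\\ for Charge Transfer Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of Cai's $L^1\to L^\infty$ estimate for
charge transfer Hamiltonians in $\R^n$, $n\ge3$, with any number of
potentials. Like the original proof, it starts from the estimate for one
potential at rest. A mass flux identity controls the interaction of two
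potentials, with no decomposition in frequency. A change of propagator on
two unit time intervals removes the singularities of Duhamel's formula in
all dimensions at once.
\end{abstract}

\section{Introduction}

A quantum particle in the field of $m$ uniformly moving centers is
described by the equation
\begin{equation}\label{eq:model}
i\partial_t\psi=H_0\psi+\sum_{j=1}^m V_j(x-v_jt)\psi,\qquad
\psi|_{t=0}=\psi_0,\qquad H_0=-\tfrac12\triangle .
\end{equation}
We are interested in the analog for \eqref{eq:model} of the free estimate
\begin{equation}\label{eq:free}
\|e^{-itH_0}f\|_\infty\les|t|^{-\frac n2}\|f\|_1 .
\end{equation}
Here $\|\cdot\|_q$ is the norm of $L^q(\R^n)$. The constants implied by
$\les$ depend only on $n$, the potentials and the velocities.

For one potential at rest, decay in weighted $L^2$ spaces was obtained by
Jensen and Kato~\cite{JK} and Jensen~\cite{J1}, and decay from $L^1$ to
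$L^\infty$ by Journ\'e, Soffer and Sogge~\cite{JSS}. The scattering theory
of \eqref{eq:model} was developed by Yajima~\cite{Ya},
Hagedorn~\cite{Ha} and Graf~\cite{Gr}. Before describing the known decay
estimates for \eqref{eq:model}, we fix the assumptions. Write
$\la x\ra=(1+|x|^2)^{1/2}$.

\begin{defi}\label{def:model}
Equation \eqref{eq:model} is a {\em charge transfer model} if $n\ge3$, the
vectors $v_1,\dots,v_m\in\R^n$ are distinct, and each $V_j$ is real and
satisfies the following conditions.
\begin{enumerate}
\item $|V_j(x)|\le C\la x\ra^{-\beta}$ for some $\beta>n$,
$\nabla V_j\in L^\infty$, and $\widehat{V_j}\in L^1$.
\item The operator $H_j=H_0+V_j$ has no eigenvalue and no resonance at
zero. That is, $H_ju=0$ has no distributional solution $u\ne0$ with
$\la x\ra^{-\sigma}u\in L^2$ for all $\sigma>\frac12$.
\end{enumerate}
\end{defi}

We use two standard facts about the stationary operators $H_j$. First, the
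eigenfunctions of $H_j$ span a finite dimensional space, and they are
bounded and decay exponentially \cite[Chapter XIII]{RS4}. Let $P_b(H_j)$ be
the orthogonal projection onto this space, and let $P_c(H_j)=1-P_b(H_j)$.
Second,
\begin{equation}\label{eq:stat}
\|e^{-itH_j}P_c(H_j)f\|_\infty\les|t|^{-\frac n2}\|f\|_1,
\qquad f\in L^1\cap L^2 .
\end{equation}
For rapidly decaying potentials this is the theorem of \cite{JSS}. For all
$\beta>n$ it is due to Goldberg and Schlag~\cite{GS} if $n=3$, and to
Moulin and Vodev \cite[Theorem 1.3]{MV} if $n\ge4$.\footnote{In \cite{MV}
the condition at zero is expressed as the invertibility of
$1+V_jH_0^{-1}$ on $L^1$. This follows from condition 2 by the Fredholm
alternative: $V_jH_0^{-1}$ is compact on $L^1$, and a null vector $g\ne0$
would give the solution $u=H_0^{-1}g=O(\la x\ra^{2-n})$ of $H_ju=0$.}

Let $U(t,s)$ be the unitary propagator of \eqref{eq:model}, so that
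$\psi(t)=U(t,0)\psi_0$. Write $V_j(t)=V_j(\cdot-v_jt)$, let $U_j(t,s)$ be
the propagator of $H_0+V_j(t)$, and put $U_0(t,s)=e^{-i(t-s)H_0}$. The
Galilean transform
$$
(G_j(t)f)(x)=e^{i(v_j\cdot x-\frac12|v_j|^2t)}f(x-v_jt)
$$
preserves every $L^q$ norm, and
\begin{equation}\label{eq:gal}
U_j(t,s)=G_j(t)e^{-i(t-s)H_j}G_j(s)^{-1},\qquad 1\le j\le m.
\end{equation}
The projections that travel with the $j$th potential are
$$
P_j(t)=G_j(t)P_b(H_j)G_j(t)^{-1},\qquad Q_j(t)=1-P_j(t).
$$
They satisfy $P_j(t)U_j(t,s)=U_j(t,s)P_j(s)$. The next definition is taken
from \cite{RSS}.

\begin{defi}\label{def:orth}
Put $b(t)=\sum_{j=1}^m\|P_j(t)U(t,0)\psi_0\|_2$. The datum $\psi_0$ is
{\em asymptotically orthogonal} to the bound states if $b(t)\to0$ as
$t\to+\infty$.
\end{defi}

\begin{remark}\label{rem:L1}
By \eqref{eq:short} below, $U(t,0)$ extends from $L^1\cap L^2$ to a bounded
map $L^1\to L^\infty$ for each $t>0$. Also $P_j(t)$ is bounded from
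$L^\infty$ to $L^2$, since the eigenfunctions are integrable. Thus $b(t)$
is defined for every $\psi_0\in L^1$ and is continuous in $\psi_0$.
\end{remark}

For asymptotically orthogonal data in $L^1\cap L^2$, Rodnianski, Schlag and
Soffer~\cite{RSS} proved decay at the rate $t^{-n/2}$, first in
$L^2+L^\infty$ and then in $L^\infty$. Cai \cite[Theorem 1.7]{C} removed
the $L^2$ norm of the data and obtained \eqref{eq:main} below. Strichartz
estimates followed in \cite{Ch} and \cite{DSY}. We prove Cai's theorem in a
form that applies to all data.

\begin{theorem}\label{thm:main}
For a charge transfer model as in Definition~\ref{def:model}, every
$\psi_0\in L^1$ satisfies
\begin{equation}\label{eq:mainT}
\|U(t,0)\psi_0\|_\infty\les t^{-\frac n2}\|\psi_0\|_1+b(T),
\qquad 0<t\le T,
\end{equation}
uniformly in $T$. In particular, if $\psi_0\in L^1$ is asymptotically
orthogonal to the bound states, then
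\begin{equation}\label{eq:main}
\|U(t,0)\psi_0\|_\infty\les t^{-\frac n2}\|\psi_0\|_1,\qquad t>0.
\end{equation}
\end{theorem}

\begin{remark}
The statement for $t<0$, with orthogonality imposed as $t\to-\infty$,
follows by applying the theorem to $\overline{\psi(-t)}$ and the velocities
$-v_j$.
\end{remark}

There are two difficulties. The first is to show that little of the wave
passes from one potential to another during a late time interval of fixed
length. In \cite{RSS} and \cite{C} this is done by iterating Duhamel's
formula and separating low from high velocities. The low velocities are
treated by a propagation estimate, and the high ones by a commutator
estimate and Kato smoothing. Here Lemma~\ref{lem:flux} replaces all of
these steps. It comes from one identity for the flux of mass through a
moving hyperplane.

The second difficulty is that the bounds $s^{-n/2}$ and $(t-s)^{-n/2}$ are
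not integrable at the ends of the Duhamel integral. In \cite{C} this is
handled term by term, and further expansions are called for when $n>3$. We
instead exchange $U$ for a simpler propagator on $[0,1]$ and on $[t-1,t]$,
at the price of an operator that is bounded on $L^1$ and on $L^\infty$. The
singular ends then never appear. What is left is one scalar inequality,
\eqref{eq:rho}, with one auxiliary parameter. The argument is the same for
all $n$ and $m$, and it uses no result of \cite{RSS} or \cite{C}.

Several ideas are borrowed. Expanding around each one-potential flow,
cutting the integral at $A$ and $t-A$, and solving backward in time for the
bound states all come from \cite{RSS}. Closing the estimates in weighted
norms that move with the potentials is the approach of Perelman~\cite{P},
who follows \cite{Ha} and assumes a weak interaction. Passing from local to
global decay by Duhamel's formula is an idea of Ginibre, see \cite{S}.
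Lemma~\ref{lem:canc} is the cancellation lemma of \cite{JSS} summed in a
Dyson series, as in Soffer and Wu \cite[Section 2]{SW}; related bounds
occur in \cite{C} and \cite{MV}. Localized mass identities (see e.g.\
\cite{MMT}) and commutation with $x-it\nabla$ (see e.g.\ \cite{J2}) are
classical. What we have not found in earlier work is their combination in
Lemma~\ref{lem:flux}, and the use of the cancellation lemma in
Corollary~\ref{cor:duh}.

\section{Cancellation Lemma}

Normalize the Fourier transform by
$V(x)=\int e^{ix\cdot\xi}\widehat V(\xi)\,d\xi$, and let
$M=\sum_j\|\widehat{V_j}\|_1$.

\begin{lemma}\label{lem:canc}
Let $X$ and $Y$ be any two of the propagators $U,U_0,U_1,\dots,U_m$. For
$s,t\in\R$, $1\le q\le\infty$ and $f\in L^2\cap L^q$,
$$
\|X(s,t)Y(t,s)f\|_q\le e^{2M|t-s|}\|f\|_q .
$$
\end{lemma}

\begin{proof}
Let $H_0+W(r)$ be the Hamiltonian of $X$, so that
$\|\widehat{W(r)}\|_1\le M$. The operator
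$$
(e^{i\tau H_0}e^{ix\cdot\xi}e^{-i\tau H_0}f)(x)
=e^{ix\cdot\xi+\frac i2\tau|\xi|^2}f(x+\tau\xi)
$$
is an isometry of $L^q$. Integrating in $\xi$, we see that
$K(r)=U_0(s,r)W(r)U_0(r,s)$ has norm at most $M$ on $L^q$. The unitary
operator $\Omega_X=U_0(s,t)X(t,s)$ is given by the Dyson series
$$
\Omega_X=\sum_{\ell\ge0}(-i)^\ell\int_s^t\!dr_1\int_s^{r_1}\!dr_2\cdots
\int_s^{r_{\ell-1}}\!dr_\ell\;K(r_1)\cdots K(r_\ell).
$$
Its adjoint is the same series with $i$ in place of $-i$ and the factors in
reverse order. Hence both have norm at most $e^{M|t-s|}$ on $L^q$. Finally,
$X(s,t)Y(t,s)=\Omega_X^*\Omega_Y$.
\end{proof}

Until the last step of the proof of Theorem~\ref{thm:main} we assume
$\psi_0\in L^1\cap L^2$, so that $\psi\in C(\R;L^2)$. The size of $\psi$
near the potentials is measured by
$$
\rho(t)=\sum_{j=1}^m\|w_j(t)\psi(t)\|_2,\qquad
w(x)=\la x\ra^{-\beta/2},\quad w_j(t)=w(\cdot-v_jt).
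$$
Since $|V_k|\les w^2$ and $w\in L^2$,
\begin{equation}\label{eq:source}
\|V_k(s)\psi(s)\|_1\les\|w_k(s)^{-1}V_k(s)\psi(s)\|_2
\les\rho(s)\les\|\psi(s)\|_\infty .
\end{equation}

\begin{cor}\label{cor:duh}
{\rm(a)} For $t>0$,
\begin{equation}\label{eq:short}
\|\psi(t)\|_\infty\les e^{2Mt}\,t^{-\frac n2}\|\psi_0\|_1 .
\end{equation}
{\rm(b)} For $0\le j\le m$ there is $f_j\in L^1\cap L^2$ with
$\|f_j\|_1\les\|\psi_0\|_1$ such that
\begin{equation}\label{eq:duh}
\psi(t)=U_j(t,0)f_j-i\sum_{\substack{1\le k\le m\\ k\ne j}}
\int_1^tU_j(t,s)V_k(s)\psi(s)\,ds,\qquad t\ge1 .
\end{equation}
{\rm(c)} For $t\ge2$,
\begin{equation}\label{eq:global}
\|\psi(t)\|_\infty\les t^{-\frac n2}\|\psi_0\|_1
+\int_1^{t-1}(t-s)^{-\frac n2}\rho(s)\,ds .
\end{equation}
\end{cor}

\begin{proof}
(a) Write $\psi(t)=U_0(t,0)\,[U_0(0,t)U(t,0)]\psi_0$. Use \eqref{eq:free}
and Lemma~\ref{lem:canc} with $q=1$.

(b) Let $f_j=U_j(0,1)U(1,0)\psi_0$. Lemma~\ref{lem:canc} bounds its $L^1$
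norm. Since $U_j(t,0)f_j=U_j(t,1)\psi(1)$, the identity \eqref{eq:duh} is
Duhamel's formula started at time $1$.

(c) Write $\psi(t)=[U(t,t-1)U_0(t-1,t)]\,g$ with $g=U_0(t,t-1)\psi(t-1)$.
By \eqref{eq:duh} with $j=0$, taken at time $t-1$,
$$
g=U_0(t,0)f_0-i\sum_{k=1}^m\int_1^{t-1}U_0(t,s)V_k(s)\psi(s)\,ds .
$$
By \eqref{eq:free} and \eqref{eq:source}, the right-hand side of
\eqref{eq:global} controls $\|g\|_\infty$. Lemma~\ref{lem:canc} with
$q=\infty$ gives $\|\psi(t)\|_\infty\le e^{2M}\|g\|_\infty$.
\end{proof}

\section{Proof of the decay estimate}

In view of \eqref{eq:global}, it is enough to estimate $\rho$. Near the
$j$th potential we split $\psi(t)=P_j(t)\psi(t)+Q_j(t)\psi(t)$. From here
on $j,k\in\{1,\dots,m\}$.

\subsection{Bound states}

\begin{prop}\label{prop:bound}
For $1\le t\le T$,
$$
b(t)\les b(T)+\int_t^Ts^{-\frac32}\rho(s)\,ds .
$$
\end{prop}

\begin{proof}
Duhamel's formula started at time $T$ gives
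$$
P_j(t)\psi(t)=U_j(t,T)P_j(T)\psi(T)
+i\sum_{k\ne j}\int_t^TU_j(t,s)P_j(s)V_k(s)\psi(s)\,ds .
$$
Every point of $\R^n$ is at distance at least $\frac s2|v_j-v_k|$ from one
of $v_js$ and $v_ks$. Taking the adjoint, we get for $k\ne j$ and $s\ge1$
$$
\|P_j(s)w_k(s)\|_{2\to2}
\le\|w_k(s)w_j(s)\|_\infty\,\|w^{-1}P_b(H_j)\|_{2\to2}
\les s^{-\frac\beta2}\le s^{-\frac32}.
$$
The claim follows from \eqref{eq:source} and the unitarity of $U_j$.
\end{proof}

\subsection{The flux estimate}

Consider a classical particle that starts near the origin and meets, within
time $A$, a target at distance about $t$. Its speed relative to the target
is at least of order $t/A$, so it stays near the target only for a time
$O(A/t)$. The next lemma is the quantum version of this observation.

\begin{lemma}\label{lem:flux}
Let $H=H_0+W$, where $W$ is real and $W,\nabla W\in L^\infty$. Let
$v\in\R^n\setminus\{0\}$, $t>0$ and $A\ge1$. Then
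$$
\int_0^A\big\|\la x-(t-\tau)v\ra^{-1}e^{i\tau H}f\big\|_2^2\,d\tau
\le\frac{CA^3}{|v|\,t}\,\|\la x\ra f\|_2^2 ,
$$
where $C$ depends only on $\|\nabla W\|_\infty$.
\end{lemma}

\begin{proof}
After a rotation, $v=(\nu,0,\dots,0)$ with $\nu>0$. By density we may take
$f$ to be a Schwartz function with $\|\la x\ra f\|_2=1$. Then
$\phi(\tau)=e^{i\tau H}f$ belongs to $C(\R;H^2)\cap C^1(\R;L^2)$, and
$\|\phi(\tau)\|_2\le1$. Put
$$
p=-i\nabla,\qquad J=x_1+\tau p_1=e^{i\tau H_0}x_1e^{-i\tau H_0},\qquad
y=x_1-\nu(t-\tau).
$$
The operator $J$ commutes with $\partial_\tau-iH_0$, and
$[J,W]=-i\tau\partial_1W$. Therefore
$$
(\partial_\tau-iH)J\phi=\tau(\partial_1W)\phi,\qquad J\phi|_{\tau=0}=x_1f .
$$
This equation holds in integral form in $L^2$. Indeed, the Dyson series for
$\phi$ converges in $\{g\in H^1:\ xg\in L^2\}$, so $J$ may be applied to
Duhamel's formula. Since $e^{i\tau H}$ is unitary, we obtain
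\begin{equation}\label{eq:J}
\|J\phi(\tau)\|_2\le1+\tfrac12\tau^2\|\nabla W\|_\infty .
\end{equation}

Now let $\mu(\tau)=\int\arctan(y)\,|\phi|^2\,dx$, so that
$|\mu|\le\frac\pi2$. The continuity equation
$\partial_\tau|\phi|^2=\operatorname{div}\Re(\bar\phi\,p\phi)$ gives
$$
\mu'(\tau)=\Re\int\frac{\bar\phi\,(\nu-p_1)\phi}{1+y^2}\,dx .
$$
Multiply by $\tau$ and use $\tau(\nu-p_1)=\nu t+y-J$. The result is
$$
\nu t\int\frac{|\phi|^2}{1+y^2}\,dx
=\tau\mu'(\tau)+\Re\int\frac{\bar\phi\,(J-y)\phi}{1+y^2}\,dx
\le\tau\mu'(\tau)+\|J\phi(\tau)\|_2+1 .
$$
We have $\int_0^A\tau\mu'\,d\tau=A\mu(A)-\int_0^A\mu\,d\tau\le\pi A$.
Together with \eqref{eq:J}, this bounds the integral of the right-hand side
over $[0,A]$ by $CA^3$. Since $1+y^2\le\la x-(t-\tau)v\ra^2$, the lemma
follows.
\end{proof}

\begin{cor}\label{cor:cross}
For $k\ne j$ and $1\le A\le t$,
$$
\Big\|w_j(t)Q_j(t)\int_{t-A}^tU_j(t,s)V_k(s)\psi(s)\,ds\Big\|_2
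\les\frac{A^2}{\sqrt t}\,\max_{[t-A,t]}\rho .
$$
\end{cor}

\begin{proof}
Pair the function on the left with $G_j(t)g$, where $\|g\|_2=1$, and put
$f=P_c(H_j)wg$. Then $\|\la x\ra f\|_2\les1$, because $w\le\la x\ra^{-1}$
and the eigenfunctions decay. By \eqref{eq:gal},
$$
U_j(s,t)Q_j(t)w_j(t)G_j(t)g=G_j(s)e^{i(t-s)H_j}f .
$$
By \eqref{eq:source}, the pairing is therefore at most a constant times
$$
\int_{t-A}^t\rho(s)\,
\big\|w\big(x-s(v_k-v_j)\big)\,e^{i(t-s)H_j}f\big\|_2\,ds .
$$
Substitute $\tau=t-s$, and apply the Cauchy--Schwarz inequality and
Lemma~\ref{lem:flux} with $W=V_j$ and $v=v_k-v_j$.
\end{proof}

\subsection{End of the proof}

For $t\le2$, the bound \eqref{eq:mainT} follows from \eqref{eq:short}. So
fix $T\ge2$ and $0\ne\psi_0\in L^1\cap L^2$, and set
$$
\theta(t)=t^{-\frac n2}\|\psi_0\|_1+b(T),\qquad
N=\max_{1\le t\le T}\frac{\rho(t)}{\theta(t)}<\infty .
$$
We shall show that $N\les1$. The function $\theta$ is decreasing, and
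$\theta(t/2)\les\theta(t)$. Since $n\ge3$, splitting the integral at $t/2$
gives
\begin{equation}\label{eq:conv}
\int_A^{t-A}(t-s)^{-\frac n2}\theta(s)\,ds\les A^{-\frac12}\theta(t),
\qquad 1\le A\le t/2 .
\end{equation}

Let $A\ge2$. We write $C_A$ for constants that may depend on $A$, but not
on $T$ or $\psi_0$. The constants in $\les$ do not depend on $A$. By
\eqref{eq:source} and \eqref{eq:short},
\begin{equation}\label{eq:early}
\rho(t)\le C_A\,t^{-\frac n2}\|\psi_0\|_1\le C_A\theta(t),
\qquad 1\le t\le A^5 .
\end{equation}

Now suppose $A^5\le t\le T$. By \eqref{eq:stat} and \eqref{eq:gal},
\begin{equation}\label{eq:loc}
\|w_j(t)Q_j(t)U_j(t,s)g\|_2\les(t-s)^{-\frac n2}\|g\|_1,\qquad s<t .
\end{equation}
Apply $w_j(t)Q_j(t)$ to \eqref{eq:duh}. For the first term and for
$s\le t-A$ use \eqref{eq:loc} and \eqref{eq:source}. For $s\ge t-A$ use
Corollary~\ref{cor:cross}. Add the bound for $P_j(t)\psi(t)$ from
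Proposition~\ref{prop:bound}, and sum over $j$. This gives
\begin{equation}\label{eq:rho}
\rho(t)\les\theta(t)+\int_1^{t-A}\frac{\rho(s)\,ds}{(t-s)^{n/2}}
+\frac{A^2}{\sqrt t}\max_{[t-A,t]}\rho
+\int_t^T\frac{\rho(s)\,ds}{s^{3/2}} .
\end{equation}
Note that $t-A\ge t/2$. By \eqref{eq:early}, the part $1\le s\le A$ of the
first integral is at most $C_A\theta(t)$. Everywhere else we insert
$\rho\le N\theta$. By \eqref{eq:conv}, the rest of the first integral is
$\les A^{-1/2}N\theta(t)$. Since $t\ge A^5$, the last two terms add up to
at most
$$
A^{-\frac12}N\theta(t/2)+2t^{-\frac12}N\theta(t)\les A^{-\frac12}N\theta(t).
$$
Together with \eqref{eq:early}, this proves
$$
N\le C_A+CA^{-\frac12}N,
$$
where $C$ is independent of $A$, $T$ and $\psi_0$. Fix $A$ with
$CA^{-1/2}\le\frac12$. Then $N\le2C_A$, that is, $\rho\les\theta$ on
$[1,T]$.

Insert this bound in \eqref{eq:global} and use \eqref{eq:conv} with $1$ in
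place of $A$. We get $\|\psi(t)\|_\infty\les\theta(t)$ for $2\le t\le T$,
which is \eqref{eq:mainT} for data in $L^1\cap L^2$. For fixed $t$ and $T$,
both sides of \eqref{eq:mainT} are continuous in $\psi_0\in L^1$ by
Remark~\ref{rem:L1}. Hence \eqref{eq:mainT} holds for all $\psi_0\in L^1$.
Letting $T\to\infty$ gives \eqref{eq:main}, and Theorem~\ref{thm:main} is
proved. \qed

\medskip
The following remark is not needed for the proof. It shows that the input
\eqref{eq:stat} can itself be reduced to weighted $L^2$ decay.

\begin{remark}
Take $m=1$, $v_1=0$, $H=H_1$ and $P_c=P_c(H)$. In place of
\eqref{eq:stat}, assume only an estimate of Jensen--Kato type,
$\|we^{-itH}P_cw\|_{2\to2}\les\la t\ra^{-n/2}$. For $f\in L^1\cap L^2$ put
$g=e^{iH_0}e^{-iH}f$. Then $\|g\|_1\les\|f\|_1$ by Lemma~\ref{lem:canc},
and
$$
e^{-itH}f=e^{-itH_0}g-i\int_1^te^{-i(t-s)H}V_1e^{-isH_0}g\,ds .
$$
Both $wP_c$ and $w^{-1}V_1$ are bounded from $L^\infty$ to $L^2$. So for
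$t\ge1$,
$$
\|we^{-itH}P_cf\|_2\les
\Big(t^{-\frac n2}+\int_1^t\la t-s\ra^{-\frac n2}s^{-\frac n2}\,ds\Big)
\|f\|_1\les t^{-\frac n2}\|f\|_1 .
$$
Since $P_c$ is bounded on $L^1$, the estimates \eqref{eq:short} and
\eqref{eq:global} with $\psi_0=P_cf$ now give \eqref{eq:stat} for $t>0$.
Complex conjugation gives it for $t<0$.
\end{remark}

\end{document}
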